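# The noisy transformer threshold by Cauchy–Schwarz: short proofs for stationary McKean–Vlasov states on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two principal theorems of Balasubramanian, Banerjee and Rigollet on stationary McKean–Vlasov equations on the circle. These are the sharp threshold between continuous and discontinuous phase transitions for the noisy transformer, and the mode-by-mode description of bifurcating states. Existing proofs of the threshold rest on a sharp entropy inequality. We apply Cauchy–Schwarz directly to a stationary state instead. This proves more: in the continuous regime, the uniform density is the only stationary state up to and including the critical coupling, as Mun and Rosenzweig conjectured. The bifurcating states are described by counting degrees in a Taylor series, which also removes two hypotheses on the potential.

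## 1. Results

Integrals are over $\mathbb R/2\pi\mathbb Z$ with respect to $d\theta/2\pi$, and $f_n=\int f e^{-in\theta}$. A *density* is a function $\rho\ge0$ with $\int\rho=1$. Let $W=\sum_{n\ge1}a_n\cos n\theta\in L^2$ be real, and let $\kappa>0$. A *stationary state* is a density $\rho\in H^1$ that solves
$$\rho''=\kappa\big(\rho\,(W*\rho)'\big)' \tag{1}$$
weakly. The free energy is
$$F_\kappa(\rho)=H(\rho)-\frac\kappa2E(\rho),\qquad H(\rho)=\int\rho\log\rho,\qquad E(\rho)=\int\rho\,(W*\rho)=\sum_{n\ge1}a_n|\rho_n|^2 .$$
It is minimized over all densities, with no symmetry restriction.

As in [BBR], $\kappa_c>0$ is a *transition point* if $1$ is the unique minimizer for $\kappa<\kappa_c$, it is a minimizer at $\kappa_c$, and a positive nonuniform minimizer exists for each $\kappa>\kappa_c$. The transition is *continuous* if $1$ is the unique minimizer at $\kappa_c$ and every family of minimizers tends to $1$ in $H^1$ as $\kappa\downarrow\kappa_c$. Otherwise it is *discontinuous*.

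The noisy transformer potential is $W_\beta=(e^{\beta\cos\theta}-I_0(\beta))/\beta$, with $\beta>0$. Its coefficients are
$$a_n=\frac{2I_n(\beta)}\beta,\qquad I_n(\beta)=\int e^{\beta\cos\theta}\cos n\theta .$$

**Theorem A** ([BBR, Theorem 2.7]). *The equation $I_1=2I_2$ has a unique positive root $\beta_0$ (numerically, $\beta_0\approx2.447$). Let $W=W_\beta$ and $\kappa^*=2/a_1=\beta/I_1(\beta)$.*

*(i) If $\beta\le\beta_0$, then $\kappa^*$ is a continuous transition point. In particular, $1$ is the unique minimizer at $\kappa^*$.*

*(ii) If $\beta>\beta_0$, there is a discontinuous transition point $\kappa_c\in(0,\kappa^*)$, at which $1$ and a nonuniform density are both minimizers.*

*(iii) If $\beta=\beta_0$, the even branch bifurcating at $\kappa^*$, parametrized by $s=\rho_1$, satisfies*
$$\kappa(s)=\kappa^*+\frac{4(3-\beta_0)}{3a_1}\,s^4+O(s^6).$$
*The coefficient of $s^4$ is positive, so the amplitude is of order $(\kappa-\kappa^*)^{1/4}$.*

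**Theorem B** (extending [BBR, Theorem 2.5]). *Let $W\in L^2$ satisfy $a_m>0$ and $a_{\ell m}\ne a_m$ for all $\ell\ge2$. Put*
$$b_\ell=a_{\ell m},\qquad \kappa_m=\frac2{b_1},\qquad R=\frac{b_1-2b_2}{b_1-b_2}.$$
*For $\kappa$ near $\kappa_m$, define $z_\ell=z_\ell(\kappa)$ by*
$$z_1=1,\qquad \ell(2-\kappa b_\ell)z_\ell=\kappa\sum_{j=1}^{\ell-1}jb_jz_jz_{\ell-j}\quad(\ell\ge2). \tag{2}$$

*(a) An analytic curve of even, $2\pi/m$-periodic stationary states passes through $(1,\kappa_m)$. It is parametrized by $s=\rho_m$, and $\kappa(s)=\kappa_m+Rs^2/b_1+O(s^4)$.*

*(b) Suppose $R\ne0$. For every small $\eta>0$ there is $\delta>0$ such that, whenever $0<(\kappa-\kappa_m)\operatorname{sgn}R\le\delta$, the curve gives two nonuniform stationary states within $H^1$-distance $\eta$ of $1$. They are*
$$\rho^\pm=\frac1Z\exp\Big(\kappa\sum_{\ell\ge1}(s^\pm)^\ell\,(z_\ell+r_\ell)\,b_\ell\cos \ell m\theta\Big),$$
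*where $Z$ is the normalizing constant, $r_\ell=O_\ell(|\kappa b_1-2|)$, and*
$$s^\pm=\pm\sqrt{\frac{2(\kappa b_1-2)(2-\kappa b_2)}{\kappa^2b_1(b_1-2b_2)}}+O(|\kappa b_1-2|^{3/2}).$$

*(c) If $a_n\ne a_m$ for all $n\neq m$, the curve contains every nonuniform even stationary state near $(1,\kappa_m)$. In particular, in (b) there are no others with $\|\rho-1\|_{H^1}<\eta$ and $|\kappa-\kappa_m|\le\delta$.*

The key to Theorem A is the following statement.

**Theorem C.** *Suppose that $\kappa na_n\le2$ for all $n\ge1$, with strict inequality for at least one $n$. Then $1$ is the only stationary state.*

### Previous work

The general theory of these transitions is due to Chayes and Panferov [CP] and to Carrillo, Gvalani, Pavliotis and Schlichting [CGPS]. The role of $2a_{2m}/a_m$ in the direction of bifurcation appears in Niksirat and Yu [NY].

An earlier version of [BBR] proved continuity for small $\beta$ and discontinuity for $\beta>\beta_0$. Mun and Rosenzweig [MR1] closed the gap using the dual form of the Lebedev–Milin inequality,
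$$H(\rho)\ge\sum_{n\ge1}\frac{|\rho_n|^2}{n}. \tag{3}$$
They extended the dichotomy to all spheres in [MR2]. The revised version of [BBR], whose numbering we follow, also uses (3), quoting it as the sharp logarithmic Hardy–Littlewood–Sobolev inequality.

These arguments identify the minimizers. For $\beta\le\beta_0$, uniqueness among all stationary states is proved in [MR1, MR2] for $\kappa\le\kappa^*/2$ and conjectured for $\kappa\le\kappa^*$.

### What is new

The main contribution is a simpler proof of Theorems A and B.

| Step | Earlier proofs | This paper |
|---|---|---|
| Uniqueness at $\kappa^*$ | Inequality (3), then an argument for the equality case | Cauchy–Schwarz applied to a stationary state |
| Bessel estimates | Turán inequalities or monotonicity theorems for ratios | The recurrences and one series |
| Discontinuity | Energy along a bifurcating branch [BBR], or a two-mode quartic expansion [MR2] | One test density with explicit entropy |
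| Local structure | Crandall–Rabinowitz, a third-derivative formula, and two inductions on Fourier estimates [BBR] | The implicit function theorem and a degree count |

There are also two gains in strength. Theorem C, which to my knowledge is new, proves the conjecture of [MR1] for all $H^1$ potentials (Section 6). Theorem B drops the assumptions $\sup_n n|a_n|<\infty$ and $\sum_\ell|a_{\ell m}|<\infty$ made in [BBR]. We do not revisit the multi-mode bifurcations or the general global results of that paper.

No result from the papers above is used. Beyond elementary analysis, we need only the analytic implicit function theorem [De, §15]: if $\Phi$ is an analytic map between Banach spaces, $\Phi(x_0,\lambda_0)=0$, and $D_x\Phi(x_0,\lambda_0)$ is an isomorphism, then the zeros of $\Phi$ near $(x_0,\lambda_0)$ form the graph of an analytic function $x(\lambda)$.

## 2. The stationary equation

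Let $\rho\in H^1$ be real with mean $1$, and put $V=\kappa W*\rho\in H^1$. Equation (1) says that $\rho'-V'\rho$ is a constant $c$, that is, $(\rho e^{-V})'=ce^{-V}$. Integrating over the circle gives $c=0$. So (1) is equivalent to each of
$$\rho'=\kappa\rho\,(W*\rho)', \tag{4}$$
$$\rho=T_\kappa\rho:=\frac{e^{\kappa W*\rho}}{\int e^{\kappa W*\rho}}. \tag{5}$$
In particular, solutions are automatically positive.

We have $(W*\rho)_n=\frac12a_{|n|}\rho_n$ for $n\neq0$. Hence the $n$-th Fourier coefficient of (4) reads
$$2n\rho_n=\kappa\sum_{j\ne0}ja_{|j|}\rho_j\rho_{n-j}.$$
If $\rho$ is even, both sides of (4) are odd, so only $n\ge1$ matters. Separating the terms $j=n$, $0<j<n$, $j=n+k$ and $j=-k$ shows that (4) is then equivalent to the system
$$n(2-\kappa a_n)\rho_n=\kappa\sum_{j=1}^{n-1}ja_j\rho_j\rho_{n-j}+\kappa\sum_{k\ge1}\big((n+k)a_{n+k}-ka_k\big)\rho_k\rho_{n+k},\qquad n\ge1. \tag{6}$$
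This is the Fourier characterization in [BBR, Theorem 2.1].

## 3. Proof of Theorem C

Let $\rho$ be stationary and let $u=\log\rho\in H^1$. By (5), $u_n=\frac12\kappa a_n\rho_n$ for $n\ge1$. Put
$$g=\frac{u_0}2+\sum_{n\ge1}u_ne^{in\theta},\qquad f=e^g .$$
The exponential series converges in the Banach algebra $H^1$, so $f\in H^1$ and $f$ has no negative frequencies. Since $|f|^2=e^{g+\bar g}=\rho$,
$$\sum_{k\ge0}|f_k|^2=1,\qquad \rho_n=\sum_{k\ge0}f_{k+n}\overline{f_k}.$$
Cauchy–Schwarz gives $|\rho_n|^2\le\sum_{k\ge n}|f_k|^2$. Sum over $n\ge1$ and use $f'=g'f$:
$$\sum_{n\ge1}|\rho_n|^2\le\sum_{k\ge1}k|f_k|^2=-i\int f'\bar f=-i\int g'\rho=\sum_{n\ge1}\frac{\kappa na_n}{2}|\rho_n|^2\le\sum_{n\ge1}|\rho_n|^2. \tag{7}$$

So both inequalities are equalities. The last one forces $\rho_N=0$ for an index $N$ with $\kappa Na_N<2$. Equality in Cauchy–Schwarz for $n=1$ gives a number $\alpha$ with $f_{k+1}=\alpha f_k$ for all $k\ge0$. Therefore $\rho_n=\alpha^n$ for all $n\geq1$. Taking $n=N$ gives $\alpha=0$, so $\rho=1$. ∎

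*Credit.* The factorization $\rho=|f|^2$ is Szegő's. Combining $f'=g'f$ with Cauchy–Schwarz goes back to the classical proofs of the Lebedev–Milin inequalities [Du, Chapter 5]. The first inequality in (7) is the sharp Gagliardo–Nirenberg inequality on the Hardy space of Gérard and Grellier [GG]. The observation here is that the stationary equation reverses it.

## 4. Proof of Theorem A(i) and (ii)

**Lemma 1.** *For every $\beta>0$ we have $I_1>I_2>\dots>0$. The function $h=2I_2-I_1$ has exactly one positive zero $\beta_0$, and has the sign of $\beta-\beta_0$. If $\beta\le\beta_0$, then*
$$I_1\ge2I_2>3I_3>4I_4>\cdots.$$

*Proof.* Expanding $e^{\beta(1+\cos\theta)}$ with $1+\cos\theta=\frac12(e^{i\theta/2}+e^{-i\theta/2})^2$ gives
$$e^\beta I_n=\sum_{k\ge n}\binom{2k}{k+n}\frac{(\beta/2)^k}{k!}.$$
Thus $I_n$ is positive and strictly decreasing in $n$, and $h<0$ for small $\beta$. Integration by parts and differentiation under the integral give, respectively,
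$$I_{n-1}-I_{n+1}=\frac{2n}\beta I_n,\qquad I_{n-1}+I_{n+1}=2I_n'. \tag{8}$$

For $\beta\ge4$ we get $I_1=I_3+4I_2/\beta<2I_2$, so $h>0$. At any positive zero of $h$, (8) gives $I_3=(1-2/\beta)I_1$ and $I_0=(\frac12+2/\beta)I_1$. Hence, at such a zero,
$$h'=I_1+I_3-\tfrac12(I_0+I_2)=\tfrac32I_3>0.$$
So there is exactly one zero $\beta_0$, and $\beta_0<4$.

Finally, for $\beta\le\beta_0$ and $n\ge3$, (8) gives $nI_n<\frac\beta2I_{n-1}<(n-1)I_{n-1}$. ∎

The next lemma is standard, and we include a direct proof.

**Lemma 2.** *Let $W$ be smooth with all $a_n\ge0$. Then $F_\kappa$ has a minimizer, and every minimizer is stationary. If $\kappa^{(j)}\to\kappa$ and $\rho^{(j)}$ minimizes $F_{\kappa^{(j)}}$, then a subsequence of $\rho^{(j)}$ converges in $C^1$ to a minimizer of $F_\kappa$.*

*Proof.* Let $\rho$ be a density and $\sigma=T_\kappa\rho$. Since $\log\sigma-\kappa W*\rho$ is constant,
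$$H(\rho)-H(\sigma)=\int\rho\log\frac\rho\sigma+\kappa\int(\rho-\sigma)(W*\rho).$$
Also $E(\rho)-E(\sigma)=2\int(\rho-\sigma)(W*\rho)-E(\rho-\sigma)$. Therefore
$$F_\kappa(\rho)-F_\kappa(\sigma)=\int\rho\log\frac\rho\sigma+\frac\kappa2E(\rho-\sigma).$$
By Jensen's inequality and $E\geq0$, this is positive unless $\rho=\sigma$. So $T_\kappa$ does not increase $F_\kappa$, and every minimizer satisfies (5).

For bounded $\kappa$, the densities $T_\kappa\rho$ are bounded in $C^2$, because $\|W*\rho\|_{C^2}\le\|W\|_{C^2}$. They therefore form a precompact set in $C^1$. Moreover, $F_\kappa(\rho)$ is jointly continuous in $\kappa$ and the density $\rho\in C^1$. Applying $T_\kappa$ to a minimizing sequence and extracting a subsequence gives a minimizer.

For the last claim, the $\rho^{(j)}$ lie in the same precompact set. Pass to the limit in $F_{\kappa^{(j)}}(\rho^{(j)})\le F_{\kappa^{(j)}}(\tau)$ for each density $\tau$. ∎

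Now let $W=W_\beta$. Since $E(\rho)>0$ for $\rho\ne1$, we may define, as in [MR2],
$$\kappa_c=\inf_{\rho\ne1}\frac{2H(\rho)}{E(\rho)}.$$
Because $F_\kappa(1)=0$, the density $1$ is a minimizer exactly when $\kappa\le\kappa_c$, and it is the only one when $\kappa<\kappa_c$. The sequence $na_n$ is bounded, so Theorem C and Lemma 2 show that $1$ is the minimizer for small $\kappa$. Thus $\kappa_c>0$, and by Lemma 2 it is a transition point.

Test the quotient on the Poisson kernel $P=(1-r^2)/|1-re^{i\theta}|^2$, with $0<r<1$. We have $P_n=r^{|n|}$ and
$$\log P=\log(1-r^2)+2\sum_{n\ge1}\frac{r^n}n\cos n\theta,$$
so $H(P)=\sum_{n\ge1}r^{2n}/n$. Hence, as $r\to0$,
$$\kappa_c\le\frac{2\sum r^{2n}/n}{\sum a_nr^{2n}}=\kappa^*\Big(1+\Big(\frac12-\frac{I_2}{I_1}\Big)r^2+O(r^4)\Big).$$
It follows that $\kappa_c\le\kappa^*$ always, and that $\kappa_c<\kappa^*$ when $\beta>\beta_0$.

**Proof of (i).** Let $\beta\le\beta_0$ and $\kappa\le\kappa^*$. By Lemma 1, $\kappa na_n\le2nI_n/I_1\le2$, with strict inequality for $n=3$. By Theorem C, $1$ is the only stationary state. By Lemma 2, it is then the unique minimizer, so $\kappa_c=\kappa^*$. The last claim of Lemma 2 shows that minimizers tend to $1$ in $C^1$, hence in $H^1$, as $\kappa\downarrow\kappa^*$. ∎

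**Proof of (ii).** Let $\beta>\beta_0$, so that $\kappa_c<\kappa^*$. For $\kappa>\kappa_c$, a minimizer $\rho$ is nonuniform and satisfies (4). Since $0<a_n\le a_1$,
$$0<\|\rho'\|_2\le\kappa\|\rho\|_\infty\|W*\rho'\|_2\le\frac{\kappa}{\kappa^*}\|\rho\|_\infty\|\rho'\|_2 .$$
Thus $\|\rho\|_\infty\ge\kappa^*/\kappa$. Let $\kappa\downarrow\kappa_c$. Lemma 2 gives a minimizer at $\kappa_c$ whose maximum is at least $\kappa^*/\kappa_c>1$. It is nonuniform and coexists with $1$, so the transition is discontinuous. ∎

## 5. Proof of Theorem B and Theorem A(iii)

We expand the solution in powers of its amplitude, as in the classical Stokes and Poincaré–Lindstedt expansions. The point is that the $k$-th term is a trigonometric polynomial of degree at most $km$.

**Step 1. Solve every Fourier equation except the $m$-th** (Lyapunov–Schmidt reduction).

Let $X$ be the space of real, even, mean-zero, $2\pi/m$-periodic functions in $H^1$. Let $Y$ be the space of real, odd, $2\pi/m$-periodic functions in $L^2$. For $\rho=1+v$, equation (4) becomes
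$$L_\kappa v=\kappa B(v,v),\qquad\text{where}\quad L_\kappa v=v'-\kappa W*v',\quad B(v,\tilde v)=v\,(W*\tilde v').$$
The bilinear map $B:X\times X\to Y$ is bounded because $H^1\subset L^\infty$. The operator $L_\kappa$ is diagonal:
$$L_\kappa\cos n\theta=-\tfrac n2(2-\kappa a_n)\sin n\theta .$$

Let $\Pi$ be the projection that deletes the frequency $m$. Since $b_\ell\to0$ and $b_\ell\ne b_1$ for $\ell\ge2$, the numbers $|2-\kappa b_\ell|$ with $\ell\ge2$ are bounded away from zero for $\kappa$ near $\kappa_m$. So $L_\kappa:\Pi X\to\Pi Y$ is an isomorphism.

By the implicit function theorem, for $(s,\kappa)$ near $(0,\kappa_m)$ there is a unique small $w\in\Pi X$ such that
$$L_\kappa w=\kappa\,\Pi B(v,v),\qquad v=2s\cos m\theta+w. \tag{9}$$
It is analytic in $(s,\kappa)$, and by uniqueness it vanishes at $s=0$. The function $\rho=1+v$ satisfies (6) for all $n\ne m$.

**Step 2. Count degrees.**

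Write $v=\sum_{k\ge1}s^kq_k(\kappa)$. Comparing powers of $s$ in (9) gives $q_1=2\cos m\theta$ and
$$q_k=\kappa L_\kappa^{-1}\Pi\sum_{j=1}^{k-1}B(q_j,q_{k-j})\qquad(k\ge2).$$
The map $B$ adds and subtracts frequencies, while $L_\kappa^{-1}\Pi$ creates none. By induction, $q_k$ contains only frequencies $\ell m$ with $\ell\le k$ and $\ell\equiv k \pmod 2$.

Put $p_\ell=\rho_{\ell m}$. It follows that
$$p_\ell=s^\ell y_\ell(s^2,\kappa),\qquad \Big(\sum_{j\ge\ell}j^2p_j^2\Big)^{1/2}=O_\ell(|s|^\ell), \tag{10}$$
where $y_\ell$ is analytic and $y_1=1$. The second estimate holds because the frequencies $\ge\ell m$ occur only in the Taylor remainder $\sum_{k\ge\ell}s^kq_k$, which is $O_\ell(|s|^\ell)$ in $H^1$. All estimates are uniform for $\kappa$ near $\kappa_m$.

Equation (6) for $n=\ell m$, divided by $m$, reads
$$\ell(2-\kappa b_\ell)p_\ell=\kappa\sum_{j=1}^{\ell-1}jb_jp_jp_{\ell-j}+\kappa\sum_{k\ge1}\big((\ell+k)b_{\ell+k}-kb_k\big)p_kp_{\ell+k}. \tag{11}$$
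The coefficients in the last sum are $O(\ell+k)$. By (10) and Cauchy–Schwarz, its terms with $k\ge N$ contribute $O_{\ell,N}(|s|^{\ell+2N})$.

For $\ell\ge2$, divide (11) by $s^\ell$ and let $s\to0$. The last sum disappears and leaves the recursion (2). Hence
$$y_\ell(0,\kappa)=z_\ell(\kappa). \tag{12}$$

**Step 3. Solve the remaining equation.**

It remains to impose (11) for $\ell=1$. The difference of its two sides is a multiple of the $m$-th sine coefficient of $L_\kappa v-\kappa B(v,v)$, so it is analytic in $(s,\kappa)$. By (10) it is odd in $s$. It therefore equals $s\,G(s^2,\kappa)$ with $G$ analytic. Keeping the terms $k=1,2$ gives
$$G(t,\kappa)=2-\kappa b_1+\kappa(b_1-2b_2)\,y_2(t,\kappa)\,t+\kappa(2b_2-3b_3)\,z_2z_3\,t^2+O(t^3). \tag{13}$$

By (2), $z_2=\kappa b_1/\big(2(2-\kappa b_2)\big)$. So at $(0,\kappa_m)$ we have
$$G=0,\qquad \partial_\kappa G=-b_1,\qquad \partial_tG=R.$$
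The nearby zeros of $G$ thus form an analytic curve $\kappa=K(t)$, with $K(0)=\kappa_m$ and $K'(0)=R/b_1$. For $s\ne0$, the function $1+v(s,\kappa)$ is stationary exactly when $\kappa=K(s^2)$. **This proves B(a).**

**Proof of B(b).** If $R\ne0$, then $K$ has a local inverse $t(\kappa)$. It is positive exactly when $(\kappa-\kappa_m)R>0$, and $|t|$ is comparable to $|\kappa b_1-2|$. By (12) and (13),
$$t=\frac{\kappa b_1-2}{\kappa(b_1-2b_2)z_2}+O(t^2)=\frac{2(\kappa b_1-2)(2-\kappa b_2)}{\kappa^2b_1(b_1-2b_2)}+O(t^2).$$
So $s^\pm=\pm\sqrt t$ has the stated expansion. By (10) and (12), $p_\ell=(s^\pm)^\ell(z_\ell+r_\ell)$, where
$$r_\ell=y_\ell(t,\kappa)-y_\ell(0,\kappa)=O_\ell(t).$$
Substituting $W*\rho=\sum_\ell b_\ell p_\ell\cos\ell m\theta$ into (5) gives the formula for $\rho^\pm$. Finally, $\|\rho^\pm-1\|_{H^1}=O(\sqrt t)$, which is less than $\eta$ once $\delta$ is small. ∎

**Proof of B(c).** If $a_n\ne a_m$ for all $n\ne m$, Step 1 also works with the periodicity requirement removed from $X$ and $Y$. By uniqueness, it produces the same $w$. So every even stationary state near $(1,\kappa_m)$ equals $1+v(s,\kappa)$ with $s=\rho_m$. If the state is nonuniform, then $s\ne0$, and Step 3 places it on the curve. ∎

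**Proof of A(iii).** By Lemma 1, parts (a) and (c) of Theorem B apply with $m=1$. At $\beta_0$ we have $a_1=2a_2$, so the term of (13) containing $y_2$ vanishes. Put $\gamma=a_3/a_1$. At $\kappa=\kappa^*$, the recursion (2) gives
$$z_2=1,\qquad z_3=\frac{2}{3(1-\gamma)}.$$
Hence $G=0$ gives
$$K(t)=\kappa^*+\frac{4(1-3\gamma)}{3a_1(1-\gamma)}\,t^2+O(t^3).$$
The coefficient is positive because $\gamma<1/3$ by Lemma 1. By (8), $\gamma=1-2/\beta_0$, so $(1-3\gamma)/(1-\gamma)=3-\beta_0$. Setting $t=s^2$ finishes the proof. ∎

## 6. Two consequences of Theorem C

**The Mun–Rosenzweig conjecture for $H^1$ potentials.** Suppose $W$ is $2\pi/d$-periodic, $a_d=1$, and $a_n\le d/n$ for all $n$. Theorem 1.1 of [MR1], whose coupling constant is our $\kappa/2$, shows that $1$ is the only density solving (5) when $\kappa\le1$. The authors conjecture that this remains true for all $\kappa\le2$.

Assume $W\in H^1$, and let $\rho$ be a density solving (5) with $\kappa\le2$. Then $W*\rho$, and hence $\rho$, lies in $H^1$ and is $2\pi/d$-periodic. The density $\rho(\theta/d)$ is stationary for the potential with coefficients $(a_{\ell d})_{\ell\geq1}$. These satisfy $\kappa\ell a_{\ell d}\le2$, and the inequality is strict for large $\ell$ because $W\in H^1$. Theorem C gives $\rho=1$.

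The three potentials studied in [MR1] (Doi–Onsager, noisy transformer and Hegselmann–Krause) all lie in $H^1$. That paper also allows more singular potentials, for which we do not claim the full conjecture.

**The entropy inequality.** Take $W=\sum_{n\le N}n^{-1}\cos n\theta$ and $\kappa=2$. By Lemma 2 and Theorem C, $1$ minimizes $F_2$. That is, $H(\rho)\ge\sum_{n\le N}|\rho_n|^2/n$ for every density $\rho$. Letting $N\to\infty$ gives (3). So the inequality that earlier proofs quote is a corollary of the present argument.
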